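\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\LARGE \bf
Maximal subalgebras of maximal rank\\[3pt]
in indefinite Kac--Moody algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\begin{center}
\parbox{10.5cm}{\footnotesize
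{\it Abstract.}
We study maximal subalgebras of an indefinite symmetrizable Kac--Moody algebra that contain a Cartan subalgebra. A proper regular indefinite Kac--Moody subalgebra of the same rank is never maximal, but it is always the Levi factor of a maximal subalgebra. For hyperbolic algebras we classify the maximal subalgebras of maximal rank whose positive part is finitely generated and grows more slowly than the whole algebra. Up to the Chevalley involution, every finitely generated maximal subalgebra of maximal rank has this property.}
\end{center}

\section*{Introduction}

Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of indefinite type, and let $\g=\g(A)=\n^-\oplus\h\oplus\n^+$ be its complex Kac--Moody algebra. A subalgebra is {\it regular} if it is normalized by $\h$, and it has {\it maximal rank} if it contains $\h$. We call a subalgebra of maximal rank {\it reductive} if the invariant form is non-degenerate on it. A {\it maximal} subalgebra is one that is maximal among all proper subalgebras of $\g$.

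In a simple finite-dimensional Lie algebra a maximal subalgebra is either parabolic or semisimple (Morozov, Karpelevich~\cite{Kar}). The semisimple subalgebras of maximal rank were found by Borel and de Siebenthal~\cite{BdS} and by Dynkin~\cite{Dyn}. They correspond to root subsystems, and this solves the problem of finding the maximal subalgebras of maximal rank.

The part of this theory that deals with root subsystems has been carried over to Kac--Moody algebras. Tumarkin~\cite{T} listed the regular hyperbolic subalgebras of a hyperbolic algebra that have the same rank. Other regular Kac--Moody subalgebras are treated in~\cite{FN,FRT,FT,CRRRV,HKV}, and the partial order given by such embeddings is studied in~\cite{RRV}. Solvable regular subalgebras are described by Marquis~\cite{M}. These works do not say what the maximal subalgebras of $\g$ are. We show that the answer is very different from the classical one.

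Call a regular subalgebra {\it thin} if its intersection with $\n^+$ has smaller exponential growth than $\n^+$ for some positive gradation. In Section~\ref{nonmax} (Th.~\ref{gap}) we prove that a proper finitely generated subalgebra of maximal rank is thin, possibly after applying the Chevalley involution. It follows that {\it no finitely generated reductive subalgebra is maximal}. In particular, none of the subalgebras of~\cite{T} is maximal.

In Section~\ref{max} (Th.~\ref{main}) we prove the main result. It involves {\it interior} roots, defined in Section~\ref{brackets}; for hyperbolic $\g$ they are the positive roots of negative norm.

\begin{quote}\it
Let $S\subset\n^+$ be a finitely generated thin regular subalgebra with an interior root. Among the regular subalgebras of $\g$ that contain $S$ and whose positive part has the same growth as $S$, there is a largest one. It is a maximal subalgebra of $\g$.
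\end{quote}

For the positive part of a reductive subalgebra we find this maximal subalgebra explicitly (Th.~\ref{levi}). In particular (Cor.~\ref{km}):

\begin{quote}\it
Let $\fl\ne\g$ be an indecomposable indefinite Kac--Moody subalgebra with the same Cartan subalgebra and the same number of simple roots as $\g$. After conjugating $\fl$ by the Weyl group, the largest $\fl$-submodule $\fr$ of $\g$ contained in $\n^-$ is a subalgebra, and $\fl\ltimes\fr$ is a maximal subalgebra of $\g$.
\end{quote}

These maximal subalgebras are neither reductive nor parabolic. The subalgebra $\fl$ need not be maximal among Kac--Moody subalgebras, so every member of every chain in~\cite{T} gives maximal subalgebras of its own.

Section~\ref{class} (Th.~\ref{classif}) contains the classification. For hyperbolic $\g$, the non-parabolic maximal subalgebras of maximal rank with finitely generated thin positive part correspond bijectively to the proper finitely generated regular subalgebras of $\n^+$ that have an interior root and cannot be enlarged without increasing the growth. There are very many of these. For instance, every $\g$ has a continuum of pairwise non-conjugate maximal subalgebras whose positive part is one-dimensional (Cor.~\ref{ray}).

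The tools are developed in Sections~\ref{brackets} and~\ref{growth}. From the unitary structure of Kac and Peterson~\cite{KP} we derive an inequality which resembles Peterson's recursion for root multiplicities, but holds for every regular subalgebra. It bounds the singularity of the generating series of the subalgebra from above. Finite generation bounds the same singularity from below, and the two bounds agree.

For free Lie algebras, the growth gap is due to Bahturin and Olshanskii~\cite{BO}, and the analogue of Cor.~\ref{lattice} is due to Bryant~\cite{Br}. Highest and lowest weight submodules of a hyperbolic algebra were studied by Penta~\cite{P} for a subalgebra of rank two, and by Feingold, Kleinschmidt and Nicolai~\cite{FKN} for the three-dimensional subalgebra attached to an imaginary root vector.

\section{Brackets of root vectors}\label{brackets}

We follow the notation of~\cite{Kac}: $\Delta$ is the root system, $\Delta_+$ is the set of positive roots, $\alpha_1,\dots,\alpha_n$ are the simple roots, $e_i,f_i$ are the Chevalley generators, and $W$ is the Weyl group. The root lattice is denoted by $L$, and $L_\R=L\otimes\R$. The invariant form $(\cdot|\cdot)$ is rational on $L$, and $2(\rho|\alpha_i)=(\alpha_i|\alpha_i)>0$. We put $\fb^-=\h\oplus\n^-$. Elements of $W$ lift to automorphisms of $\g$ preserving $\h$ and the form.

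A subspace $V\subset\g$ is {\it graded} if $[\h,V]\subset V$. We write $V_\alpha=V\cap\g_\alpha$ and $V^\pm=V\cap\n^\pm$. The {\it roots of $V$} are the $\alpha\in\Delta$ with $V_\alpha\ne0$. The orthogonal complement with respect to $(\cdot|\cdot)$ satisfies
$$\dim (V^\perp)_\alpha=\mult\alpha-\dim V_{-\alpha}.$$
Root vectors are non-zero, and subalgebras act on $\g$ by the adjoint action.

Let $x\mapsto x^*$ be the negative of the compact involution. It is antilinear, reverses brackets, and $e_i^*=f_i$. Put $\langle x,x'\rangle=(x|x'^*)$ and
$$c(\gamma)=2(\rho|\gamma)-(\gamma|\gamma).$$
By $B$ we denote an arbitrary orthonormal basis of $\n^+$ consisting of root vectors. We use three known facts.

\begin{itemize}
\item[(a)] The Hermitian form $\langle\cdot,\cdot\rangle$ is positive definite on $\n^-\oplus\n^+$, distinct root spaces are orthogonal, and $\ad x^*$ is adjoint to $\ad x$ (\cite{KP}, \cite[Th.~11.7]{Kac}).

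\item[(b)] If $\gamma\in\Delta_+$ and $z\in\g_\gamma$, then
$\sum_{x,x'\in B}|\langle[x,x'],z\rangle|^2=c(\gamma)\|z\|^2$
(this is \cite[Lemma~11.6]{Kac}, written in terms of the Hermitian form).

\item[(c)] If $\gamma\in\Delta_+$ and $(\gamma|\gamma)<0$, then $\bigoplus_{j\ge1}\g_{j\gamma}$ is a free Lie algebra on homogeneous generators (\cite[Cor.~9.12]{Kac}).
\end{itemize}

The first part of the following lemma is Theorem~A of~\cite{M}.

\begin{lemma}\label{br}
{\sc (i)} If $x\in\g_\alpha$ and $x'\in\g_\beta$ are non-proportional root vectors and $(\alpha|\beta)<0$, then $[x,x']\ne0$.

{\sc (ii)} Let $P$ be a set of ordered pairs $(x,x')$ of distinct elements of $B$ whose roots $\alpha,\beta$ have a fixed sum $\gamma$. If all the brackets $[x,x']$ lie in a graded subspace $V$, then
$$c(\gamma)\dim V_\gamma\ge-\sum_{(x,x')\in P}(\alpha|\beta).$$
\end{lemma}

\begin{proof}
Expanding $\langle x',[x^*,[x,x']]\rangle$ by the Jacobi identity gives
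\begin{equation}\label{norm}
\langle[x,x'],[x,x']\rangle=-(\alpha|\beta)\|x\|^2\|x'\|^2+\langle[x^*,x'],[x^*,x']\rangle .
\end{equation}
The last term is non-negative if $\alpha\ne\beta$, and it equals $(\alpha|\alpha)|\langle x,x'\rangle|^2$ if $\alpha=\beta$. Together with the Cauchy--Schwarz inequality this gives (i).

It also gives $\|[x,x']\|^2\ge-(\alpha|\beta)$ for distinct $x,x'\in B$. On the other hand, summing (b) over an orthonormal basis of $V_\gamma$ we obtain $\sum_P\|[x,x']\|^2\le c(\gamma)\dim V_\gamma$. This proves (ii).
\end{proof}

A vector $\xi\in L_\R$ is {\it antidominant} if $(\xi|\alpha_i)\le0$ for all $i$, and {\it strictly antidominant} if all these inequalities are strict. The positive imaginary roots are the $W$-images of the non-zero antidominant elements of $L$ with non-negative coefficients and connected support \cite[Th.~5.4]{Kac}. There is a strictly antidominant positive root with full support \cite[Th.~5.6]{Kac}. We fix one and denote it by $\delta_0$.

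We call a positive imaginary root {\it interior} if it is orthogonal to only finitely many roots and the antidominant root in its $W$-orbit has full support. Thus $\delta_0$ is interior. If $A$ is hyperbolic, the interior roots are exactly the positive roots of negative norm.

\begin{lemma}\label{int}
Let $\delta$ be an interior root and $0\ne u\in\g_\delta$.

{\sc (i)} $(\delta|\alpha)<0$ for all but finitely many $\alpha\in\Delta_+$. In particular, $(\delta|\delta)<0$.

{\sc (ii)} If $\gamma\in L$ and $k$ is large, then $\gamma+k\delta$ is an interior root, and every root orthogonal to it is orthogonal to both $\gamma$ and $\delta$.

{\sc (iii)} If $x\in\g_\gamma$, $(\gamma|\delta)<0$ and $x\notin\CC u$, then $(\ad u)^kx\ne0$ for all $k$.
\end{lemma}

\begin{proof}
An element of $W$ changes the sign of only finitely many roots, so we may assume that $\delta$ is antidominant. Then (i) is clear, since all multiples of $\delta$ are roots.

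Let $J=\{j\mid(\delta|\alpha_j)=0\}$. The roots orthogonal to $\delta$ are those supported in $J$, so the subgroup $W_J$ is finite. Choose $w\in W_J$ with $(w\gamma|\alpha_j)\le0$ for $j\in J$. For large $k$ the vector $w(\gamma+k\delta)=w\gamma+k\delta$ is antidominant, has positive coefficients, and is not orthogonal to $\alpha_i$ for $i\notin J$. This proves (ii).

In (iii) we have $(\gamma+k\delta|\delta)<0$ for $k\ge0$, and $\gamma+k\delta\ne\delta$ for $k\ge1$. It remains to apply Lemma~\ref{br}(i) repeatedly.
\end{proof}

\begin{lemma}\label{perp}
If a proper subalgebra $\fa\supset\h$ has an interior root, then so does $\fa^\perp$.
\end{lemma}

\begin{proof}
Suppose that $\fa^\perp$ has no interior root. Choose an interior root $\delta$ of $\fa$ orthogonal to as few roots as possible. We may assume that $\delta$ is antidominant. Define $J$ as above, and let $\fu^\pm\subset\n^\pm$ be the sum of the root spaces whose roots are not orthogonal to $\delta$.

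Since $\fa^\perp$ is an $\fa$-module, Lemma~\ref{int} gives $\fa^\perp\cap\fu^+=0$. Hence $\fu^-\subset\fa$. If $\alpha\ne\delta$ is a root of $\fa\cap\fu^+$, then $\alpha+k\delta$ is an interior root of $\fa$ for large $k$. By Lemma~\ref{int}(ii) and the choice of $\delta$, all roots of $\fa\cap\fu^+$ are therefore orthogonal to $\alpha_j$, $j\in J$.

Let $x\in\fa\cap\fu^+$ be a root vector with root $\alpha$. We claim that
\begin{equation}\label{kill}
[f_j,x]=0\quad\text{for } j\in J.
\end{equation}
Otherwise put $z=[f_j,x]^*\in\fu^-$. The bracket $[x,z]\in\fa$ is a multiple of $e_j$, and $(f_j|[x,z])=\|z\|^2\ne0$. So $e_j\in\fa$. By~(\ref{norm}), $\|[e_j,x]\|=\|[f_j,x]\|\ne0$. Thus $\alpha+\alpha_j$ is a root of $\fa\cap\fu^+$ which is not orthogonal to $\alpha_j$, and this is impossible.

Put $I=\{i\notin J\mid e_i\in\fa\}$. Since $\fa\ne\g$, the set $I$ is not the whole diagram, so $\delta$ is not supported in $I$. Among the roots of $\fa\cap\fu^+$ not supported in $I$, take a root $\alpha$ of least height, and let $0\ne x\in\fa_\alpha$. The root $\alpha$ is not simple, so $[f_i,x]\ne0$ for some $i$. By~(\ref{kill}), $i\notin J$.

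Consider the positive root $\beta=\alpha-\alpha_i$ of $\fa$. Either $\beta$ is supported in $J$, or, by minimality, $\beta$ is supported in $I$ and $i\notin I$. In both cases $i\notin\supp\beta$. Moreover, $[f_k,x]=0$ for all $k\in\supp\beta$: this follows from~(\ref{kill}) in the first case and from minimality in the second. As $\alpha_i$ occurs in $\alpha$ only once,
$$\g_\alpha=\sum_{k\in\supp\beta}[e_k,\g_{\alpha-\alpha_k}].$$
Hence $\langle x,\g_\alpha\rangle=0$, a contradiction.
\end{proof}

\begin{lemma}\label{free}
An infinite-dimensional regular subalgebra $T\subset\n^+$ with an interior root contains a free Lie algebra generated by two root vectors.
\end{lemma}

\begin{proof}
Let $\delta$ be an interior root of $T$. By Lemma~\ref{int} there is $\gamma$ such that $(\gamma|\gamma)<0$, $(\gamma|\delta)<0$, and $T$ contains unit vectors $x_j\in\g_{\gamma+j\delta}$ for all $j\ge0$. Apply Lemma~\ref{br}(ii) to the pairs $(x_j,x_{m-j})$ with $m$ odd. We get
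$$c(2\gamma+m\delta)\dim T_{2\gamma+m\delta}\ge|(\delta|\delta)|\sum_{j=0}^m j(m-j).$$
Since $c(2\gamma+m\delta)=O(m^2)$, the dimension is at least two for large $m$. Now use~(c).
\end{proof}

\section{Growth of regular subalgebras}\label{growth}

Let $Y$ be the cone of linear functions $y$ on $L_\R$ with all $y(\alpha_i)>0$. For a graded subspace $V$ and $y\in Y$ put
$$F_V(s)=\sum_{\alpha\in\Delta_+}\dim V_\alpha\,e^{-sy(\alpha)},\qquad
\tau_V(y)=\inf\{s>0\mid F_V(s)<\infty\}.$$
The function $\tau_V$ on $Y$ is the {\it growth} of $V$. It depends only on $V^+$. If $y$ is integral and $\dim V^+=\infty$, then $e^{\tau_V(y)}=\limsup_{k\to+\infty}(\dim V_k)^{1/k}$ for the gradation defined by $y$. We say that $V$ is {\it thin} if $\tau_V\ne\tau_\g$.

The function $\tau_V$ is finite, because $\n^+$ is finitely generated. It is either identically zero or everywhere positive, and $\tau_\g>0$ by Lemma~\ref{free}. If $\tau_V>0$, then $1/\tau_V$ is homogeneous of degree one, and the set $\{\tau_V<1\}$ is convex by H\"older's inequality. So $1/\tau_V$ is concave. Hence $\tau_V$ is continuous and almost everywhere differentiable.

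Asymptotic notation in $s$ refers to $s\to1+$, and we write
$$\ell=\log\frac1{s-1}.$$

Suppose that $V,V'$ are graded and $[x,V]\subset V'$ for a root vector $x$ with an interior root $\gamma$. By Lemmas~\ref{br}(i) and~\ref{int}(i),
\begin{equation}\label{shift}
\dim V'_{\alpha+\gamma}\ge\dim V_\alpha\ \text{ for all but finitely many }\alpha\in\Delta_+.
\end{equation}
In particular, $\tau_V\le\tau_{V'}$.

The next lemma is the usual submultiplicativity argument.

\begin{lemma}\label{lower}
Let $S\subset\n^+$ be a finitely generated regular subalgebra.

{\sc (i)} If $V\subset\g$ is a finitely generated graded $S$-module, then $\tau_V\le\tau_S$.

{\sc (ii)} If $\tau_S(y)=1$, then $F_S(s)\ge\ell-O(1)$.
\end{lemma}

\begin{proof}
Let $H(s)=\sum_\mu\dim U(S)_\mu\,e^{-sy(\mu)}$. By the Poincar\'e--Birkhoff--Witt theorem, $\log H(s)=\sum_{k\ge1}F_S(ks)/k$. So $H$ and $F_S$ converge for the same $s>0$, which gives (i).

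Now let $\tau_S(y)=1$. Then $\log H(s)=F_S(s)+O(1)$. Take homogeneous generators of $S$, and let $d$ bound their $y$-degrees. For $j\ge1$ let $H_j$ be the finite part of $H$ with $jd\le y(\mu)<(j+1)d$. Any monomial in the generators is a product of monomials with degrees in this interval and of one monomial of degree less than $jd$. Thus $H(s)$ converges whenever $H_j(s)<1$. Since $H$ diverges for $s<1$, we have $H_j(1)\ge1$ for every $j$. Therefore $H(s)\ge\sum_{j\ge1}e^{-(s-1)(j+1)d}$, and (ii) follows.
\end{proof}

Fix a Euclidean norm $|\cdot|$ on $L_\R$.

\begin{lemma}\label{cone}
Suppose that $\tau_V(y)=1$ and $\tau_V$ is differentiable at $y$. Then there is $\theta\in L_\R$ with $y(\theta)=1$ and $(\theta|\theta)<0$ which has the following property. For any $\eta>0$, the part of the series $F_V(s)$ taken over the roots outside
$$K_\eta=\Bigl\{\alpha\in L\ \Big|\ y(\alpha)\ge\frac1\eta,\ \Bigl|\frac{\alpha}{y(\alpha)}-\theta\Bigr|\le\eta\Bigr\}$$
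converges for some $s<1$.
\end{lemma}

\begin{proof}
Let $\theta$ be the differential of $1/\tau_V$ at $y$. By homogeneity, $y(\theta)=1$. Let $\Sigma$ be the simplex of vectors $\xi$ with non-negative coefficients and $y(\xi)=1$.

Given $\xi\in\Sigma$, $\xi\ne\theta$, choose a linear function $v$ with $v(\theta)>0>v(\xi)$. For small $\varepsilon>0$, the function $y'=y+\varepsilon v$ satisfies $\tau_V(y')<1$ and $y'(\xi)<1$. So there is $s<1$ such that $y'(\alpha)\le sy(\alpha)$ whenever $\alpha/y(\alpha)$ is close to $\xi$, and this part of $F_V(s)$ converges. The stated property follows by compactness of $\Sigma$.

It remains to prove that $(\theta|\theta)<0$. Let $D$ be the set of all linear functions $y'$ for which $\sum\mult\alpha\, e^{-y'(\alpha)}$ converges, the sum being taken over positive imaginary roots. This set is non-empty and $W$-invariant.

Real roots have multiplicity one. Hence the part of $F_V(s)$ over the imaginary roots in $K_\eta$ diverges for all $\eta>0$ and $0<s<1$. This has two consequences. First, $\theta$ is a limit of positive multiples of positive imaginary roots. Second, $y'(\theta)\ge1$ for all $y'\in D$. Thus every vector $\xi$ in the closure of the orbit $W\theta$ has non-negative coefficients and satisfies
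\begin{equation}\label{D}
y'(\xi)\ge1\quad\text{for all }y'\in D.
\end{equation}
Choose such a vector $\xi$ of least height. It is antidominant, so $(\theta|\theta)=(\xi|\xi)\le0$.

Suppose that $(\xi|\xi)=0$. Then $(\xi|\alpha_j)=0$ for all $j\in J=\supp\xi$, and all components of $J$ are affine \cite[Th.~4.3]{Kac}. Consider the denominator
$$\Phi(z)=\prod_{\alpha\in\Delta_+}(1-z^\alpha)^{\mult\alpha}=\sum_{w\in W}\det(w)\,z^{\rho-w\rho},\qquad z=(z_1,\dots,z_n).$$
Its coefficients are $0,\pm1$, so it is holomorphic in the open unit polydisc. It has no zeros there with $z_i=0$ for all $i\notin J$, because affine multiplicities are bounded and the product converges absolutely.

By compactness, for any $\varepsilon>0$ there is $N$ such that $\Phi\ne0$ on the closed polydisc $|z_j|\le e^{-\varepsilon}$ $(j\in J)$, $|z_i|\le e^{-N}$ $(i\notin J)$. The Taylor series of $-\log\Phi$ converges on it. Hence the function $y'$ with $y'(\alpha_j)=\varepsilon$ for $j\in J$ and $y'(\alpha_i)=N$ for $i\notin J$ belongs to $D$. For small $\varepsilon$ this contradicts~(\ref{D}).
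\end{proof}

The sets $K_\eta$ are closed under addition.

\begin{lemma}\label{upper}
Let $T$ be a regular subalgebra such that $\tau_T(y)=1$ and $\tau_T$ is differentiable at $y$. Let $0<a<1$. For sufficiently small $\eta$, the subalgebra $R=\bigoplus_{\alpha\in K_\eta}T_\alpha$ has the following properties.

{\sc (i)} If $V\supset R$ is a graded $R$-submodule of $\bigoplus_{\alpha\in K_\eta}\g_\alpha$ with $\tau_V(y)=1$, then
$$F_V''\ge a\,\bigl(2F_R'F_V'-(F_R')^2\bigr)-C\quad\text{for }s>1,$$
where the constant $C$ does not depend on $V$.

{\sc (ii)} $-F_R'(s)\le a^{-2}(s-1)^{-1}$ for $s$ close to $1$.

\noindent
Consequently, $F_T(s)\le(1+o(1))\,\ell$.
\end{lemma}

\begin{proof}
Put $b=-(\theta|\theta)>0$. For small $\eta$ and all $\alpha,\beta,\gamma\in K_\eta$ we have
$$-(\alpha|\beta)\ge a^{1/2}b\,y(\alpha)y(\beta),\qquad c(\gamma)\le a^{-1/2}b\,y(\gamma)^2 .$$
Choose $B$ so that it contains bases of $R$ and $V$. Apply Lemma~\ref{br}(ii) to all ordered pairs of distinct elements of $B\cap V$ with total root $\gamma$ and with at least one element in $R$. Multiplying by $e^{-sy(\gamma)}$ and summing over $\gamma$, we get
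$$F_V''(s)\ge a\,\bigl(2F_R'(s)F_V'(s)-F_R'(s)^2-F_R''(2s)\bigr).$$
This gives (i) with $C=F_R''(2)$.

Put $G=-F_R'$. If $G$ is bounded near $1$, then (ii) is clear. Otherwise $G\to\infty$, and (i) with $V=R$ gives $-G'\ge a^2G^2$ near $1$. So $(1/G)'\ge a^2$, and (ii) follows by integration.

By Lemma~\ref{cone}, $F_T=F_R+O(1)\le a^{-2}\ell+O(1)$. Since $a<1$ is arbitrary, the last statement follows.
\end{proof}

\section{Non-maximal subalgebras}\label{nonmax}

For a regular subalgebra $S\subset\n^+$ put
$$\fp(S)=\{x\in\g\mid U(S)x\subset S+\fb^-\}.$$

\begin{lemma}\label{p}
{\sc (i)} $\fp(S)$ is the largest subalgebra of maximal rank with positive part $S$.

{\sc (ii)} If $S$ is finitely generated, then $\tau_{\fp(S)^\perp}\le\tau_S$.

{\sc (iii)} If a subalgebra $\fa\supset\h$ is finitely generated, then so are $\fa^+$ and $\fa^-$.
\end{lemma}

\begin{proof}
The space $\fp=\fp(S)$ is the largest $S$-submodule of $S+\fb^-$. It is graded and contains $S+\h$, so $\fp=S\oplus(\fp\cap\fb^-)$. Hence the $S$-module $[\fp,\fp]$ lies in $S+\fb^-$, and therefore in $\fp$. This proves (i).

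We have $\fp^\perp=U(S)N$, where $N=(S+\fb^-)^\perp\subset\n^-$. Let $S$ be generated by root vectors of height at most $d$. If we apply the generators one at a time to a root vector of $N$, then the first vector of positive height that appears has height at most $d$. So $(\fp^\perp)^+$ is generated, as an $S$-module, by its components of heights $1,\dots,d$. Now (ii) follows from Lemma~\ref{lower}(i). (Compare the finiteness of the number of principal series in~\cite{FKN}.)

In (iii), let $E$ be the sum of the components of $\fa$ with heights in $[-d,d]$, where $d$ is so large that $E$ generates $\fa$. Let $\fa_1^\pm$ be the subalgebra generated by $E^\pm$. The Jacobi identity and induction on the length of a commutator give $[E,\fa_1^\pm]\subset E+\fa_1^\pm$. Thus $\fa_1^-\oplus\h\oplus\fa_1^+$ contains $E$ and is invariant under $\ad E$. So it equals $\fa$.
\end{proof}

\begin{theorem}\label{gap}
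Let $\fa$ be a proper finitely generated subalgebra of maximal rank. Then
$$\min\bigl(\tau_\fa(y),\tau_{\fa^*}(y)\bigr)<\tau_\g(y)$$
for all $y$ in an open subset of full measure in $Y$. If $\fa$ is reductive, then it is thin and is not maximal.
\end{theorem}

\begin{proof}
By continuity it suffices to prove the inequality at the points where $\tau_\g$ is differentiable. Suppose that it fails at such a point. Rescale $y$ so that all three numbers equal $1$.

By Lemmas~\ref{p}(iii) and~\ref{lower}, both $F_\fa$ and $F_{\fa^*}$ are at least $\ell-O(1)$. By Lemma~\ref{upper}, $F_\g\le(1+o(1))\ell$. Therefore
\begin{equation}\label{full}
F_\g\sim\ell,\qquad F_\g-F_\fa=o(\ell),\qquad F_{\fa^\perp}=F_\g-F_{\fa^*}=o(\ell).
\end{equation}
The space $\fa^\perp$ is non-zero and meets $\h$ trivially. Replacing $\fa$ by $\fa^*$ if necessary, we may assume that $\fa^\perp$ contains a root vector $x$ with a positive root $\gamma$.

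If $\alpha\in\Delta_+$ is antidominant, all vectors $w\alpha-\alpha$ have non-negative integral coefficients. So for $s\ge1$ the contribution of the orbit $W\alpha$ to $F_\g(s)$ is at most $\prod_i(1-e^{-y(\alpha_i)})^{-1}$ times that of $\alpha$. Further, $\alpha+\delta_0$ is strictly antidominant, and $\mult(\alpha+\delta_0)\ge\mult\alpha$ for $\alpha\ne\delta_0$ by Lemma~\ref{br}(i). Thus the strictly antidominant roots contribute at least a positive constant times $\ell$ to $F_\g$. By~(\ref{full}), the same is true for $F_\fa$.

For each strictly antidominant $\alpha\ne\gamma$ the map $\ad x:\fa_\alpha\to(\fa^\perp)_{\alpha+\gamma}$ is injective. This contradicts $F_{\fa^\perp}=o(\ell)$, and the inequality is proved.

If $\fa$ is reductive, then $\dim\fa_\alpha=\dim\fa_{-\alpha}$, so $\tau_\fa(y)=\tau_{\fa^*}(y)<\tau_\g(y)$ for some $y$. Then $\tau_{\fa^\perp}(y)=\tau_\g(y)$, and Lemma~\ref{p}(ii) shows that $\fa\ne\fp(\fa^+)$. Since $\fp(\fa^+)\ne\g$, the subalgebra $\fa$ is not maximal.
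\end{proof}

\begin{corollary}\label{lattice}
Let $L_1\ne L$ be a sublattice of finite index. Then the subalgebra $\g(L_1)=\h\oplus\bigoplus_{\alpha\in\Delta\cap L_1}\g_\alpha$ is not thin and is not finitely generated.
\end{corollary}

\begin{proof}
By Lemma~\ref{int}(ii), each coset of $L_1$ contains an interior root. Applying~(\ref{shift}) to each coset separately, we get $\tau_{\g(L_1)}=\tau_\g$. Since $\g(L_1)$ is proper and reductive, Theorem~\ref{gap} applies.
\end{proof}

\noindent
{\bf Remark.} By~\cite[Th.~3]{T}, a hyperbolic subalgebra from~\cite{T} with root lattice $L_1$ has the same roots as $\g(L_1)$. We see that it is nevertheless exponentially smaller than $\g(L_1)$.

\section{Maximal subalgebras}\label{max}

Let $S\subset\n^+$ be a finitely generated thin regular subalgebra with an interior root. If $\tau_S>0$, we fix a point $y\in Y$ at which $\tau_S$ is differentiable and
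$$\tau_S(y)=1<\tau_\g(y).$$
Such a point exists, because $\{\tau_S<\tau_\g\}$ is a non-empty open cone.

Let $V\subset\g$ be a graded $S$-submodule whose roots have heights bounded below. If $\tau_S=0$, we call $V$ {\it small} when $\dim V<\infty$. If $\tau_S>0$, we call $V$ {\it small} when $F_V(s)=O(\ell^k)$ for some $k$. Let $\fm(S)$ be the sum of all small submodules.

If $V$ and $V'$ are small, then so are $V+V'$ and $[V,V']$, the latter being a quotient of $V\otimes V'$. Hence $\fm(S)$ is a regular subalgebra.

\begin{lemma}\label{proper}
$\fm(S)\ne\g$.
\end{lemma}

\begin{proof}
If $\tau_S=0$, this follows from Lemma~\ref{int}(i),(iii). Let $\tau_S>0$, and suppose that $\fm(S)=\g$. Take $\eta<1$ and $R$ as in Lemma~\ref{upper}, for $T=S$ and $a=3/4$. We first bound the multiplicities in $\g$ of all roots in $K_\eta$, and then show that this bound is false.

Let $\gamma\in K_\eta$ be a root, and put $V=R+U(R)\g_\gamma$. The module $S+U(S)\g_\gamma$ is small and contains $V$, so $F_V=O(\ell^k)$ for some $k$. Put
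$$G_V=-F_V',\qquad G_R=-F_R',\qquad E=e^{-\frac32F_R}.$$
By convexity, $G_V(s)\le2F_V(\frac{1+s}2)/(s-1)$. By Lemmas~\ref{lower} and~\ref{cone}, $E=O((s-1)^{3/2})$. Hence $EG_V\to0$ as $s\to1$. By Lemma~\ref{upper}(i),
$$(EG_V)'=E\bigl(\tfrac32G_RG_V-F_V''\bigr)\le E\bigl(\tfrac34G_R^2+C\bigr).$$
The right side does not depend on $\gamma$. It is $O((s-1)^{-1/2})$ by Lemma~\ref{upper}(ii), so it is integrable at $1$. Integrating from $1$ to $s$, we get $G_V(s)\le\Psi(s)$, where $\Psi(s)<\infty$ does not depend on $\gamma$. Since $\g_\gamma\subset V$ and $y(\gamma)\ge1$,
\begin{equation}\label{bound}
\mult\gamma\le\Psi(s)\,e^{sy(\gamma)}\quad\text{for all }\gamma\in K_\eta,\ s>1 .
\end{equation}

As $\tau_\g(y)>1$, the numbers $\mult\beta\cdot e^{-y(\beta)}$ are unbounded on the positive imaginary roots. Passing to the antidominant root in the orbit does not decrease this number. Adding $\delta_0$ to a root $\beta\ne\delta_0$ decreases it by a factor of at most $e^{y(\delta_0)}$. So there is a strictly antidominant positive root $\beta$ with $\mult\beta\ge e^{y(\beta)+2}$. By (c) and Witt's dimension formula,
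$$\mult(j\beta)\ge e^{j(y(\beta)+1)}\quad\text{for large }j.$$

Choose $0<\varepsilon<1$ such that $\alpha+j\beta\in K_\eta$ whenever $\alpha\in K_{\eta/2}$ and $0\le j\le\varepsilon y(\alpha)$. The part of $F_S(s)$ over $K_{\eta/2}$ diverges for every $s<1$. Hence there are infinitely many roots $\alpha\in K_{\eta/2}$ with $\mult\alpha\ge e^{(1-\varepsilon/2)y(\alpha)}$. For such $\alpha$ put $j=\lfloor\varepsilon y(\alpha)\rfloor$ and $\gamma=\alpha+j\beta\in K_\eta$. Lemma~\ref{br}(ii) gives
$$c(\gamma)\mult\gamma\ge-(\alpha|j\beta)\,\mult\alpha\,\bigl(\mult(j\beta)-1\bigr).$$
Here $c(\gamma)=O(y(\alpha)^2)$, and $-(\alpha|j\beta)\ge1$ when $y(\alpha)$ is large. Therefore
$$\mult\gamma\ge e^{y(\gamma)+\varepsilon y(\alpha)/3}$$
when $y(\alpha)$ is large. Since $y(\gamma)\le(1+y(\beta))\,y(\alpha)$, this contradicts~(\ref{bound}) for $s$ close to $1$.
\end{proof}

\begin{theorem}\label{main}
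Let $S\subset\n^+$ be a finitely generated thin regular subalgebra with an interior root. Then

{\sc (i)} $\fm(S)$ is the largest regular subalgebra $\fa\supset S$ with $\tau_\fa=\tau_S$;

{\sc (ii)} $\fm(S)$ is a maximal subalgebra of $\g$, and it is the only one containing $\fp(S)$;

{\sc (iii)} $\tau_{\fm(S)^\perp}=\tau_S$.
\end{theorem}

\begin{proof}
Let $\fa\supset S$ be a regular subalgebra with $\tau_\fa=\tau_S$. The $S$-module $\fa^+$ is small, by Lemma~\ref{free} if $\tau_S=0$ and by Lemma~\ref{upper} if $\tau_S>0$. For a homogeneous $x\in\fa$, the module $U(S)x$ lies in the sum of $\fa^+$ and a finite-dimensional space, so it is small as well. Thus $\fa\subset\fm(S)$. In particular, $\fp(S)\subset\fm(S)$.

Now let $\fa$ be any proper subalgebra containing $\fp(S)$. It contains $\h$, so it is regular. By Lemma~\ref{perp}, $\fa^\perp$ contains a root vector $x$ with an interior root. We have $[x,\fa]\subset\fa^\perp\subset\fp(S)^\perp$. By~(\ref{shift}) and Lemma~\ref{p}(ii),
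\begin{equation}\label{chain}
\tau_S\le\tau_\fa\le\tau_{\fa^\perp}\le\tau_{\fp(S)^\perp}\le\tau_S .
\end{equation}
Hence $\fa\subset\fm(S)$. Together with Lemma~\ref{proper} this proves (ii). Applying~(\ref{chain}) to $\fa=\fm(S)$, we obtain (i) and (iii).
\end{proof}

By (i), $\fm(S)$ does not depend on the choice of $y$. Statement (iii) says that the quotient $\n^-/\fm(S)^-$ grows only as fast as $S$. So $\fm(S)$ contains an exponentially small part of $\n^+$, and all but an exponentially small part of $\n^-$.

The next lemma allows us to compute $\fm(S)$. In it $S$ is not assumed to be thin.

\begin{lemma}\label{compl}
Let $S\subset\n^+$ be a finitely generated regular subalgebra with an interior root $\delta$, and let $\fa\supset S$ be a regular subalgebra with $\tau_\fa=\tau_S$. If $N\subset\fa$ is a graded $S$-submodule and $N\cap S=0$, then $(\gamma|\delta)\ge0$ for every root $\gamma$ of $N$.
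\end{lemma}

\begin{proof}
Suppose that $(\gamma|\delta)<0$. By Lemma~\ref{int}, all $\gamma+k\delta$ with $k\ge0$ are roots of $N$, and they are interior for large $k$. So $\fa^+$ is infinite-dimensional, and $\tau_S>0$ by Lemma~\ref{free}.

Take a point $y$ with $\tau_S(y)=1$ at which $\tau_S$ is differentiable. Let $x\in N$ be a root vector with an interior root. Since $[x,S]\subset N$, it follows from~(\ref{shift}) that $F_N\ge\kappa F_S-O(1)$ for some $\kappa>0$. By Lemma~\ref{lower},
$$F_\fa\ge F_S+F_N\ge(1+\kappa)\ell-O(1).$$
This contradicts Lemma~\ref{upper}.
\end{proof}

\begin{theorem}\label{levi}
Let $\fl$ be a proper finitely generated reductive subalgebra with an interior root $\delta$. Put
$$\fr_\pm=\{x\in\fl^\perp\mid\dim U(\fl^\mp)x<\infty\}.$$
Then $\fm_\pm=\fl\oplus\fr_\pm$ are maximal subalgebras of $\g$, and $\fr_\pm\ne0$.

If $\delta$ is strictly antidominant, then $\fr_\pm$ is the largest $\fl$-submodule of $\g$ contained in $\n^\pm$. In this case $\fr_\pm$ is an ideal of $\fm_\pm$, and
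$$\fm_\pm=\fl\ltimes\fr_\pm,\qquad\fm_+\cap\fm_-=\fl .$$
\end{theorem}

\begin{proof}
By Lemma~\ref{p}(iii) and Theorem~\ref{gap}, the subalgebra $S=\fl^+$ is finitely generated and thin. Since $\g=\fl\oplus\fl^\perp$ and $\fl\subset\fm(S)$, we have $\fm(S)=\fl\oplus N$, where $N=\fm(S)\cap\fl^\perp$. Finite-dimensional modules are small, so $\fr_-\subset N$. By Lemmas~\ref{compl} and~\ref{int}(i), $N^+$ is finite-dimensional, so $N\subset\fr_-$. Thus $\fm_-=\fm(S)$ is maximal. Since $\fl$ is not maximal, $\fr_-\ne0$.

Let $\delta$ be strictly antidominant. Then $\fr_-\subset\n^-$ by Lemma~\ref{compl}. Conversely, let $V\subset\n^-$ be an $\fl$-submodule. For every root $\alpha$ we have $[\fl_\alpha,V_{-\alpha}]\subset V\cap\h=0$, which means that $(\fl_\alpha|V_{-\alpha})=0$. Hence $V\subset\fl^\perp$, and so $V\subset\fr_-$. Taking $V=[\fr_-,\fr_-]$, we see that $\fr_-$ is an ideal of $\fm_-$.

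The statements on $\fm_+$ follow by applying the above to $\fl^*$, which has the same roots as $\fl$. The last equality follows from $\fr_+\cap\fr_-=0$.
\end{proof}

\section{Classification of maximal subalgebras}\label{class}

We call a regular subalgebra $S\subset\n^+$ {\it saturated} if $\tau_T\ne\tau_S$ for every regular subalgebra $T$ with $S\subsetneq T\subset\n^+$. A saturated subalgebra other than $\n^+$ is thin.

\begin{lemma}\label{par}
Let $A$ be hyperbolic, and let $\fm\supset\h$ be a maximal subalgebra. If $\fm^+$ is finitely generated and has no interior root, then $\fm$ contains a $W$-conjugate of $\fb^-$. In other words, $\fm$ is parabolic.
\end{lemma}

\begin{proof}
The form on $L_\R$ has signature $(n-1,1)$. Let $\Omega$ be the component of the cone $(\xi|\xi)<0$ whose closure contains the positive imaginary roots.

We claim that no sum $\beta_1+\dots+\beta_m$ of roots of $\fm$ lies in $\Omega$. Otherwise take such a sum with $m$ minimal. No summand is a negative imaginary root, because it could be deleted. No summand is interior. So $(\beta_i|\beta_i)\ge0$ for all $i$. If $(\beta_i|\beta_j)<0$, then by Lemma~\ref{br}(i) the sum $\beta_i+\beta_j$ is zero or a root of $\fm$, against minimality. Hence the whole sum has non-negative norm, a contradiction.

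Thus the convex cone generated by the roots of $\fm$ is separated from $\Omega$ by a hyperplane. This gives a vector $0\ne v\in\overline\Omega$ with $(\alpha|v)\ge0$ for all roots $\alpha$ of $\fm$. By maximality,
$$\fm=\h\oplus\bigoplus_{(\alpha|v)\ge0}\g_\alpha .$$
It remains to show that the orbit $Wv$ contains an antidominant vector. If $\dim\fm^+<\infty$, this follows from \cite[Prop.~3.12]{Kac}.

Otherwise the roots of $\fm^+$ have a limit direction $\xi\ne0$. Norms of roots are bounded above, so $\xi\in\overline\Omega$. Since $(\xi|v)\ge0$, the vectors $\xi$ and $v$ are isotropic and proportional. As $\fm^+$ is finitely generated, $\xi$ is a combination of finitely many roots of $\fm^+$ with positive coefficients. These roots must be orthogonal to $v$. They span a rational subspace on which the kernel of the form is $\R v$. So $v$ is a positive multiple of an isotropic vector of $L$. This vector is a positive imaginary root \cite[Prop.~5.10]{Kac}, and its orbit contains an antidominant vector.
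\end{proof}

\begin{theorem}\label{classif}
Let $\mathcal M$ be the set of maximal subalgebras $\fm\supset\h$ such that $\fm^+$ is finitely generated and thin.

{\sc (i)} If $\fm\supset\h$ is a finitely generated maximal subalgebra, then $\fm$ or $\fm^*$ belongs to $\mathcal M$.

{\sc (ii)} The maps $S\mapsto\fp(S)$ and $\fm\mapsto\fm^+$ are mutually inverse bijections between the finitely generated saturated subalgebras $S\ne\n^+$ with an interior root and the members of $\mathcal M$ with an interior root.

{\sc (iii)} If $A$ is hyperbolic, all the remaining members of $\mathcal M$ are parabolic.
\end{theorem}

\begin{proof}
Statement (i) follows from Lemma~\ref{p}(iii) and Theorem~\ref{gap}, and (iii) is Lemma~\ref{par}.

Let $S$ be as in (ii). Theorem~\ref{main}(i) gives $\fm(S)^+=S$. So $\fm(S)=\fp(S)$ by Lemma~\ref{p}(i), and $\fp(S)$ is maximal.

Conversely, let $\fm\in\mathcal M$ have an interior root, and put $S=\fm^+$. Then $\fm\subset\fp(S)\subset\fm(S)\ne\g$, so these three subalgebras coincide. By Theorem~\ref{main}(i), $S$ is saturated.
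\end{proof}

\noindent
{\bf Remark.} The set $\mathcal M\cup\mathcal M^*$ does not exhaust the maximal subalgebras of maximal rank: by Cor.~\ref{lattice}, none of its members contains a subalgebra $\g(L_1)$. We also do not know whether the subalgebras $\fp(S)$ in (ii) can themselves be finitely generated.

\medskip

We now describe two families of saturated subalgebras. In both, $A$ is an arbitrary matrix as in the Introduction.

\subsection{Kac--Moody subalgebras}

\begin{corollary}\label{km}
Let $\fl\ne\g$ be a subalgebra which is a Kac--Moody algebra $\g(A_1)$ with Cartan subalgebra $\h$, where $A_1$ is an indecomposable $n\times n$ matrix of indefinite type. Then $\fl$ is thin and is not maximal. After conjugation by an element of $W$, the subalgebra $\fl^+$ is saturated and $\fl\ltimes\fr_\pm$ are maximal subalgebras of $\g$, where $\fr_\pm$ is the largest $\fl$-submodule contained in $\n^\pm$.
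\end{corollary}

\begin{proof}
The kernel of the form on $\fl$ is an ideal meeting $\h$ trivially, so it is zero and $\fl$ is reductive. By Theorems~\ref{gap}, \ref{levi} and~\ref{classif}, it suffices to find an interior root of $\fl$ that is orthogonal to no root of $\g$.

The root lattice $L_1$ of $\fl$ has finite index in $L$. By \cite[Th.~5.4, 5.6]{Kac} there is an open convex cone $\Omega\subset L_\R$ such that all points of $\Omega\cap L_1$ are imaginary roots of $\fl$. They are imaginary in $\g$ too, since all their multiples are roots. Shrinking $\Omega$ and changing its sign if necessary, we may assume that they are positive. Then each open cone $w\Omega$ consists of vectors with positive coefficients.

Take $\delta\in\Omega\cap L_1$. After conjugation we may assume that $\delta$ is antidominant, and it has full support. Suppose that infinitely many roots are orthogonal to $\delta$. They are the roots of a subdiagram, so one of them, say $\beta$, is positive and imaginary. The product of two positive imaginary roots is non-positive. Hence the linear function $(\beta|\cdot)$ is non-positive on $\Omega$ and vanishes at $\delta$. So it vanishes on $L_\R$, which is impossible for $A$ of indefinite type.

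Thus $\delta$ is interior. Choose $\gamma\in L_1$ orthogonal to none of the finitely many real roots orthogonal to $\delta$. By Lemma~\ref{int}(ii), for large $k$ the vector $\gamma+k\delta\in\Omega\cap L_1$ is the required root.
\end{proof}

The form on $\fl\ltimes\fr_\pm$ has kernel $\fr_\pm\ne0$, and the roots of this subalgebra lie in no half-space. So it is neither reductive nor parabolic.

Corollary~\ref{km} applies to all the pairs listed in~\cite{T}. For example, the subalgebra $D_8^{++}\subset E_{10}$, whose Weyl group has index $527$, is the Levi factor of two opposite maximal subalgebras of $E_{10}$.

\subsection{Subalgebras attached to an imaginary root}

Let $\delta$ be a strictly antidominant positive root with full support. Denote by $\ff$ the free Lie algebra $\bigoplus_{j\ge1}\g_{j\delta}$.

\begin{corollary}\label{ray}
Every non-zero finitely generated regular subalgebra $S\subset\ff$ is saturated, and is therefore the positive part of the maximal subalgebra $\fp(S)$. If $\mult\delta\ge2$, the maximal subalgebras $\fp(\CC u)$, $0\ne u\in\g_\delta$, represent a continuum of conjugacy classes under the automorphism group of $\g$.
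\end{corollary}

A root $\delta$ with $\mult\delta\ge2$ always exists: by Lemma~\ref{free} there is an antidominant root $\beta\ne\delta_0$ of multiplicity at least two, and we can take $\delta=\beta+\delta_0$.

\begin{proof}
Suppose that $S\subsetneq T\subset\n^+$, where $T$ is regular and $\tau_T=\tau_S$. We may assume that $T$ is finitely generated. The components of $T$ whose roots are not multiples of $\delta$ form an $S$-module, which is zero by Lemma~\ref{compl}. So $T\subset\ff$.

What remains is a graded form of the growth gap for free Lie algebras~\cite{BO}; we give the argument. By the Shirshov--Witt theorem, $T$ is free on root vectors $x_1,\dots,x_r$ with $r\ge2$. Since $S+[T,T]\ne T$, we can choose them so that $S$ lies in the ideal generated by $x_2,\dots,x_r$. This ideal is free on the elements $(\ad x_1)^kx_i$, $k\ge0$, $i\ge2$ (see~\cite{Reu}).

Fix $y\in Y$, and give a vector with root $\alpha$ the weight $e^{-\tau_T(y)y(\alpha)}$. The algebra $U(T)$ is free associative, so the weights $q_i$ of the $x_i$ add up to $1$. The weights of the free generators of the ideal add up to $(q_2+\dots+q_r)/(1-q_1)=1$. The subalgebra $S$ lies in the subalgebra generated by finitely many of them, whose total weight is less than $1$. Hence $\tau_S(y)<\tau_T(y)$, a contradiction.

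Now let an automorphism $\varphi$ take $\fp(\CC u)$ to $\fp(\CC u')$. Then $\h'=\varphi(\h)$ lies in $\CC u'+\fb^-$ and acts diagonalizably on $\g$. An element with a non-zero component in $\CC u'$ does not act locally finitely, as one sees from the terms of top height and Lemma~\ref{int}(iii). A non-zero element of $\n^-$ lowers the top height and is not central, so it is not diagonalizable. Therefore $\h'\subset\fb^-$, and $\h'$ projects isomorphically onto $\h$.

Identify $\h'$ with $\h$ by this projection. The component of top height of an $\h'$-eigenvector of weight $\alpha$ lies in $\g_\alpha$. Sending each eigenvector to this component defines an injective homomorphism $\psi:\g\to\g$ with $\psi(\h')=\h$. If $V$ is graded and $\h'$-invariant, then $\psi(V)=V$, because $\h'$ is diagonalizable on each term of the filtration of $V$ by height. This applies to $V=\g$ and to $V=\fp(\CC u')$. So $\psi\varphi$ is an automorphism which preserves $\h$ and takes $\fp(\CC u)$ to $\fp(\CC u')$.

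The automorphisms preserving $\h$ act on $L$ through a countable group. Those acting trivially on $L$ are scalar on each root space, so they preserve every subalgebra of maximal rank. Hence each conjugacy class contains only countably many of the subalgebras $\fp(\CC u)$.
\end{proof}

\end{document}
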